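\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\rd}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\setv}{\mathfrak{v}}
\newcommand{\setw}{\mathfrak{w}}

\title{Quasi-Monte Carlo rules with error close to $1/N$ for
path-dependent options on general elliptic diffusions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct a randomised \emph{quasi-Monte Carlo} (QMC) rule for the Euler
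scheme of a uniformly elliptic diffusion in $\R^k$ with multiplicative noise.
The rule averages $N$ paths with equal weights, and each path has exactly the
law of the scheme. For European and arithmetic Asian payoffs with \emph{kinks}
or \emph{jumps}, the root-mean-square error is $O(N^{-1+\eps})$, with a constant
independent of the number $m$ of time steps. For barrier and lookback options
the same paths give the error $O(m^\eps N^{-1+\eps})$. No preintegration is
needed, the cost is $mN$ times a power of $\log N$, and the exponent $1$ is
optimal for equal-weight rules.

The Gaussian variables are drawn one at a time and balanced against the current
states of the paths. This reduces the error to an energy of the discrete value
function. We bound that energy in Sobolev spaces of dominating mixed
smoothness, uniformly as the time step tends to zero.
\end{abstract}

\section{Introduction}

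In this paper we prove nearly first-order convergence of a QMC rule for options
written on the Euler scheme
\begin{equation}\label{eq:euler}
 X_{n+1}=X_n+h\,\mu_n(X_n)+\sigma_n(X_n)\,\Delta B_n,
 \qquad 0\le n<m,\quad h=T/m .
\end{equation}
Here $X_0\in\R^k$ is fixed and the $\Delta B_n$ are the increments of a
$k$-dimensional Brownian motion. Our \textbf{standing assumption} is that the
functions $\mu_n:\R^k\to\R^k$ and $\sigma_n:\R^k\to\R^{k\times k}$, their
derivatives of each order, and the inverses $\sigma_n^{-1}$ are bounded
uniformly in $n$ and $m$. The first component $X_{n,1}$ is the logarithm of the
asset price, and
\[
 A\coloneqq\frac1m\sum_{n=1}^m e^{X_{n,1}},
 \qquad M\coloneqq\max_{0\le n\le m}X_{n,1}.
\]
The Black--Scholes model is the case $k=1$ with constant coefficients.

\subsubsection*{Motivation}

An option price in this model is a Gaussian integral in $d=mk$ variables. QMC
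rules often approximate it well, although two features put it outside the
standard theory. The payoff is not smooth, and $d$ grows as the time step
shrinks.

Griebel, Kuo \& Sloan \cite{GKS13} showed that integrating out variables can
smooth a kink, and this led to the method of \emph{preintegration}
\cite{GKLS18}. Gilbert, Kuo \& Sloan \cite{GKS22} proved that the Sobolev space
used in that work is equivalent to the space in which lattice rules had been
analysed \cite{NK14}. They deduced a root-mean-square (RMS) error
$O(N^{-1+\eps})$ for the preintegrated Asian option in the Black--Scholes model.
In their theorem $m$ is fixed, and the explicit constants found later
\cite{GKSS} grow with $m$. The theory also concerns a single kink or jump that
is crossed monotonically in one variable, whereas a barrier option has a jump at
each of $m$ dates. Without preintegration, the general bound of He \& Wang
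\cite{HW15} for discontinuous integrands is $O(N^{-1/2-1/(4d-2)+\eps})$.

For Euler schemes, Ouyang, Pan \& He \cite{OPH26} obtained the rate
$N^{-1+\eps}$ with constants that grow with $d$. Recently Ouyang, Dick \& Ye
\cite{ODY26} obtained it uniformly in $m$. They require a constant diffusion
matrix and an infinitely differentiable payoff of the terminal state. We remove
both restrictions, and we allow path dependence.

\subsubsection*{The main result}

We construct $N\ge2$ dependent paths $X^1,\dots,X^N$, each with the law of
\eqref{eq:euler}. They depend on the model, but not on the payoff, the strike or
the barrier. For a functional $f$ of the path, put
\[
 e_N(f)^2\coloneqq\E\,\bigg|\frac1N\sum_{i=1}^N f(X^i)-\E f(X)\bigg|^2 .
\]
For every $\eps>0$ we prove the \textbf{error bounds}
\begin{align}
 e_N\big(g(X_m,\ln A)\big)&\le C\,N^{-1+\eps},\label{eq:mainA}\\
 e_N\big(g(X_m)\,\one\{M<b\}\big)+e_N\big((e^M-K)_+\big)
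 &\le C\,m^{\eps}N^{-1+\eps}.\label{eq:mainB}
\end{align}
In \eqref{eq:mainA} the payoff $g$ has locally bounded Hardy--Krause variation
of at most exponential growth. This covers calls, puts and digitals on the
terminal price or on the average (Theorem~\ref{thm:asian}). In \eqref{eq:mainB}
the mixed first derivatives of $g$ grow at most exponentially. This covers
knock-out calls and puts and no-touch options (Theorem~\ref{thm:barrier}).

The construction costs $O(mN(\log N)^{2k+5})$ operations. For every
square-integrable $f$ its variance is at most $1+o(1)$ times that of Monte
Carlo. We are not aware of an earlier QMC bound that improves on the Monte Carlo
exponent uniformly in $m$ for general multiplicative noise.

Throughout, $C$ and $c$ denote positive constants. They may depend on $k$, $T$,
$X_0$, the bounds in the standing assumption, the growth constants of the
payoff, and fixed exponents such as $\eps$. They never depend on $m$, $N$ or
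$b$. We write $L\coloneqq\lceil\log_2N\rceil$, and $\Phi$ is the standard normal
distribution function.

\subsubsection*{Outline of the argument}

The error is a martingale with one increment for each Gaussian variable. The
increment is determined by the payoff integrated over \emph{all later}
variables. This function is smooth, it depends on the past only through a few
state variables, and it never has to be computed. In Sections~\ref{sec:one}
and~\ref{sec:path} we draw each variable so that its increment is about $1/N$
times a mixed norm of this function.

The main task is to sum over the $m$ steps without loss. If $u_n$ is the value
function, then step $n$ should contribute about $h\|\nabla u_{n+1}\|^2/N^2$ to
the mean square error, so the sum is a Dirichlet integral. In
Section~\ref{sec:energy} we prove the corresponding energy estimate for the
Euler scheme itself, in norms of dominating mixed smoothness adapted to the
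average and to the barrier. Section~\ref{sec:option} applies it to options.

\subsubsection*{Other related results}

Advancing many paths together according to their states is the idea of
Array-RQMC \cite{LLT08} and of sequential QMC \cite{GC15}. Array-RQMC was applied
to options in \cite{BLP19}. The exponents proved for these methods deteriorate
with the dimension of the state, see \cite{LWDL22}. Kernel herding \cite{LLB15}
and cubature with recombination \cite{LL12} also adapt their particles to the
model, but do not produce exact sample paths.

The tools in Section~\ref{sec:one} are largely known. The signs come from the
self-balancing walk of Alweiss, Liu \& Sawhney \cite{ALS21}, and the form of
their covariance bound follows Harshaw et al.\ \cite{HSSZ24}. Bansal \& Jiang
\cite{BJ25} used such signs on dyadic boxes to build QMC point sets that exploit
mixed smoothness $1/2$; see also \cite{DM24,EJJ26}. Choosing digits within nested
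intervals is modelled on Owen's scrambling \cite{Owe95}. We give full proofs
because we need exact marginal laws. The weight and the derivative used near the
barrier follow Krylov's theory of the heat equation in a half-space
\cite{Kry99}, and Lemma~\ref{lem:anti} uses the coefficient-freezing idea of
\cite{FP10}.

\section{The case of one variable}\label{sec:one}

In this section we are given points $x_1,\dots,x_N\in\R^p$, and we attach a
standard normal variable $\xi_i$ to each of them.

\subsection{Mixed smoothness above $1/2$ controls a variation norm}

Let $\Omega=I_1\times\dots\times I_p$ be a product of intervals. For a finite
grid $t_0<t_1<\cdots$ in $I_j$, let $\Delta_j$ send a function of the $j$th
variable to the sequence $f(t_0),\,f(t_1)-f(t_0),\,f(t_2)-f(t_1),\dots$. Define
\[
 \|f\|_{V(\Omega)}\coloneqq\sup\|\Delta_1\cdots\Delta_pf\|_{\ell^2},
\]
with the supremum over all choices of the $p$ grids.

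This norm dominates $\sup|f|$ and is multiplicative on tensor products. It does
not increase when a variable is frozen, and it is unchanged by adding a variable
on which $f$ does not depend. Multiplying $f$ by the indicator of a half-line in
one variable at most doubles it, because for a right half-line this amounts to
passing to a subgrid. Bounding the $\ell^2$ norm in the first variable by the
$\ell^1$ norm gives
\begin{equation}\label{eq:V}
 \|f\|_{V(I\times\Omega)}\le\sup_{x\in I}\|f(x,\cdot)\|_{V(\Omega)}
 +\int_I\|\partial_xf(x,\cdot)\|_{V(\Omega)}\rd x .
\end{equation}

For $0\le\theta\le1$, let $\calH^\theta(\R^p)$ be the Sobolev space of dominating
mixed smoothness with norm
\[
 \|f\|_\theta^2\coloneqq\int_{\R^p}\prod_{j=1}^p(1+\omega_j^2)^\theta\,
 |\widehat f(\omega)|^2\rd\omega .
\]
Thus $\|f\|_1^2=\sum_\setv\|\partial^\setv f\|_{L^2}^2$, where
$\partial^\setv=\prod_{j\in\setv}\partial_j$ and
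$\setv\subseteq\{1,\dots,p\}$.

\begin{lemma}\label{lem:embed}
Let $1/2<\theta\le1$ and $\alpha=(\theta-1/2)/2$. Then
$\|f\|_{V(\R^p)}\le C\|f\|_\theta$ and
$|f(x)-f(x')|\le C\|f\|_\theta\,|x-x'|^\alpha$.
\end{lemma}

\begin{proof}
Let $p=1$ and $\lambda>0$. For a gap $[t,t']$ of the grid,
\[
 |f(t')-f(t)|^2\le C\int_t^{t'}\big(\lambda f^2+\lambda^{-1}f'^2\big).
\]
If $t'-t\le1/\lambda$ this is the Cauchy--Schwarz inequality. Otherwise, bound
$f(t)^2$ and $f(t')^2$ separately, each on an interval of length $1/\lambda$. The
entry $f(t_0)$ is bounded in the same way. Hence a function $f_j$ with
frequencies in $[-2^j,2^j]$ satisfies
$\|\Delta_1f_j\|_{\ell^2}\le C2^{j/2}\|f_j\|_{L^2}$. Summing over a dyadic
decomposition shows that $\Delta_1:\calH^\theta(\R)\to\ell^2$ is bounded,
uniformly in the grid. The case $p>1$ follows by taking Hilbert tensor products.

The second claim follows from Fourier inversion and the Cauchy--Schwarz
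inequality, because $|\omega|^{2\alpha}\prod_j(1+\omega_j^2)^{-\theta}$ is
integrable.
\end{proof}

\subsection{Signs can be balanced one at a time}

Let $v_1,\dots,v_N$ be unit vectors in a Euclidean space. Put
\[
 c_N\coloneqq1+2\ln(2N^3),\qquad
 \Gamma_N\coloneqq\frac{c_N}{c_N-1}+\frac1N .
\]
Then $\Gamma_N\le2$ and $\Gamma_N\to1$. Draw signs $s_1,\dots,s_N\in\{-1,1\}$
successively, with
\begin{equation}\label{eq:walk}
 \E[s_i\mid s_1,\dots,s_{i-1}]=-\bar q_i,\qquad
 q_i\coloneqq\frac1{c_N}\sum_{j<i}s_j\langle v_j,v_i\rangle,
\end{equation}
where $\bar q_i$ is the point of $[-1,1]$ nearest to $q_i$.

\begin{lemma}\label{lem:signs}
Each $s_i$ has mean zero. For all $a\in\R^N$ and all vectors $v$,
\[
 \E\Big(\sum_ia_is_i\Big)^2\le\Gamma_N|a|^2,\qquad
 \E\Big(\sum_i\langle v,v_i\rangle s_i\Big)^2\le(c_N+1)|v|^2 .
\]
\end{lemma}

\begin{proof}
The law of $s$ is invariant under $s\mapsto-s$, so the means vanish. Let $G$ be
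the Gram matrix of the $v_i$, let $G_<$ be its strictly lower triangular part,
and put $H=I+G_</c_N$. Since $(H-I)^{\sf T}(H-I)\succeq0$,
\[
 H^{\sf T}H\succeq H+H^{\sf T}-I=(1-1/c_N)I+G/c_N .
\]
Therefore $|H^{-\sf T}a|^2=a^{\sf T}(H^{\sf T}H)^{-1}a$ is at most
$c_N|a|^2/(c_N-1)$. If $a_i=\langle v,v_i\rangle$, it is also at most
$c_N|v|^2$.

The variables $y_i=s_i+\bar q_i$ are martingale differences, each confined to a
predictable interval of length $2$. Put $\tilde s=H^{-1}y$, so that
$\E(a\cdot\tilde s)^2\le|H^{-\sf T}a|^2$. Row $i$ of the lower triangular matrix
$H^{-1}$ has diagonal entry $1$. Its other entries therefore have squared sum at
most $1/(c_N-1)$. The Azuma--Hoeffding inequality gives
\[
 \Prob(|\tilde s_i-y_i|>1)\le2e^{-(c_N-1)/2}=N^{-3}.
\]

Suppose that $|\tilde s_i-y_i|\le1$ for all $i$. If $\tilde s_j=s_j$ for $j<i$,
then $\tilde s_i=y_i-q_i$. Hence $|q_i|\le1$ and $\tilde s_i=s_i$. By induction,
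$\tilde s=s$ outside an event of probability at most $N^{-2}$, and so
\[
 \E(a\cdot s)^2\le|H^{-\sf T}a|^2+|a|^2/N .
\]
Both claims follow, since $|a|^2\le N|v|^2$ in the second case.
\end{proof}

\subsection{The sampler has normal marginals and small variance}

Let $r_j(i)\in\{0,\dots,2^L-1\}$ be the number of distinct values among
$x_{1,j},\dots,x_{N,j}$ that are smaller than $x_{i,j}$. For each
$\ell\in\{0,\dots,L\}^p$, the point $x_i$ belongs to the \emph{cell} with label
\[
 \big(\ell,\lfloor2^{\ell_1-L}r_1(i)\rfloor,\dots,
 \lfloor2^{\ell_p-L}r_p(i)\rfloor\big).
\]
So each point belongs to $\nu\coloneqq(L+1)^p$ cells.

We choose numbers $U_1,\dots,U_N\in(0,1)$ in $L$ rounds. Before a round, $U_i$ is
confined to a dyadic interval $D_i$, which is initially the unit interval. Take
orthonormal vectors $e_{\mathfrak c,D}$ indexed by cells and dyadic intervals,
and apply \eqref{eq:walk} to
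\[
 v_i=\nu^{-1/2}\sum_{\mathfrak c\ni x_i}e_{\mathfrak c,D_i}.
\]
Replace $D_i$ by its left or right half according to $s_i$. After the last
round, draw the $U_i$ independently and uniformly from their intervals, and set
$\xi_i=\Phi^{-1}(U_i)$.

In a round, each point reads and updates $\nu$ counters. The cost is therefore
$O(NL^{p+1})$, if a table access, a random draw and a function evaluation each
count as one operation.

\begin{theorem}\label{thm:one}
Each $\xi_i$ is standard normal, and the following hold.
\begin{itemize}
\item[(i)] For square-integrable functions $F_i$ we have
$\Var\sum_iF_i(\xi_i)\le\Gamma_N\sum_i\Var F_i(\xi_i)$.
\item[(ii)] Let $\Omega$ contain all the points. Let $F(x,\xi)$ be continuously
differentiable in $\xi$, with
$\|\partial_\xi F(\cdot,\xi)\|_{V(\Omega)}\le\alpha e^{q|\xi|}$. Then
\[
 \Var\sum_iF(x_i,\xi_i)\le C_{p,q,\eps}\,N^\eps\alpha^2 .
\]
\end{itemize}
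\end{theorem}

\begin{proof}
Given all earlier rounds, each $s_i$ is a fair sign. Hence, given any number of
rounds, $U_i$ is uniform on its current interval. In particular $\xi_i$ is
standard normal.

Decompose $F_i(\xi_i)-\E F_i(\xi_i)$ into martingale differences along the
rounds. The difference in a round is $a_is_i$, where $a_i$ is, up to sign, half
the difference of the means of $F_i\circ\Phi^{-1}$ over the two halves of $D_i$.
The differences from the final draw are conditionally independent. So (i)
follows from the first bound of Lemma~\ref{lem:signs}.

For (ii), we first show that every function $f$ on $\Omega$ can be written as
\begin{equation}\label{eq:rep}
 f(x_i)=\sum_{\mathfrak c\ni x_i}f_{\mathfrak c},\qquad
 \sum_{\mathfrak c}f_{\mathfrak c}^2\le\nu\|f\|_{V(\Omega)}^2 .
\end{equation}
Let $p=1$. Write $t(r)$ for the value of rank $r$, and put
$r^{\ell}=2^{L-\ell}\lfloor2^{\ell-L}r\rfloor$. Then
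\[
 f(t(r))=f(t(0))+\sum_{\ell=1}^L\big[f(t(r^\ell))-f(t(r^{\ell-1}))\big].
\]
The term of level $\ell$ depends only on the cell of level $\ell$. It is either
zero or an entry of $\Delta_1f$ on the grid $\{t(r^\ell)\}_r$, and different
cells use different entries. Applying this identity in each coordinate gives
\eqref{eq:rep}, because each of the $\nu$ levels contributes at most
$\|f\|_{V(\Omega)}^2$.

Now fix $\zeta\in\R$ and put
\[
 S_\zeta(f)=\sum_if(x_i)\big(\one\{\xi_i\le\zeta\}-\Phi(\zeta)\big).
\]
In a given round, let $D$ be the dyadic interval of the current length that
contains $\Phi(\zeta)$. Then $a_i=a\,f(x_i)\one\{D_i=D\}$ for a number $a$ with
$|a|\le1/2$. By \eqref{eq:rep}, $a_i=\langle v,v_i\rangle$ with
$|v|\le\nu\|f\|_{V(\Omega)}$. Lemma~\ref{lem:signs} bounds the contribution of
the round by $(c_N+1)\nu^2\|f\|_{V(\Omega)}^2$. The final draw contributes at most
$N2^{-L}\sup|f|^2$. By (i) we also have
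$\E S_\zeta(f)^2\le Ne^{-\zeta^2/2}\sup|f|^2$. Together,
\[
 \big(\E S_\zeta(f)^2\big)^{1/2}\le CL^{p+1}
 \min\big(1,\sqrt N e^{-\zeta^2/4}\big)\,\|f\|_{V(\Omega)} .
\]
Finally,
\[
 \sum_i\big(F(x_i,\xi_i)-\E F(x_i,\xi_i)\big)
 =-\int_\R S_\zeta\big(\partial_\xi F(\cdot,\zeta)\big)\rd\zeta .
\]
By Minkowski's inequality, its $L^2$ norm is at most
$CL^{p+1}e^{C\sqrt L}\alpha$.
\end{proof}

\section{The case of a whole path}\label{sec:path}

Let $J\coloneqq L^2$. We split each Brownian increment into pieces of
geometrically decreasing variance,
\begin{equation}\label{eq:split}
 \Delta B_n=\sum_{j=1}^J\sqrt{h2^{-j}}\;\xi_{n,j}+\sqrt{h2^{-J}}\;\xi_{n,J+1},
\end{equation}
with independent standard normal vectors $\xi_{n,j}\in\R^k$. The splitting
ensures that every piece but the last is followed by smoothing on its own scale.
We order the scalar variables lexicographically by $t=(n,j,l)$, where $l$ is the
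component, and call $t$ \emph{regular} if $j\le J$.

Just before $\xi_t$ is drawn, let $\widetilde B$ be the part of
\eqref{eq:split} that is already known. The \emph{state} is
$\pi_t=(x,z,y,M_n)\in\R^{2k+2}$, where
\begin{gather*}
 x=X_n,\qquad z=x+h\mu_n(x)+\sigma_n(x)\widetilde B,\qquad
 M_n=\max_{0\le i\le n}X_{i,1},\\
 y=a+\tau_ne^{z_1},\qquad a=\frac1m\sum_{i=1}^ne^{X_{i,1}},\qquad
 \tau_n=\frac{m-n}m .
\end{gather*}
Thus $y$ is the value that $A$ would take if the price stayed at $e^{z_1}$.

\medskip\noindent\textbf{The rule.} For each $t$ in turn, draw
$\xi_t^1,\dots,\xi_t^N$ by the sampler of Section~\ref{sec:one}, applied to the
states $\pi_t^1,\dots,\pi_t^N$ of the $N$ paths. There are $mk(J+1)$ variables
and $p=2k+2$, so the cost is $O(mNL^{2k+5})$.
\medskip

Let $X^0$ be the path obtained by setting every $\xi_{n,J+1}$ to zero. For a
functional $f$, write $f^0=f(X^0)$. Since the coefficients are bounded and
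Lipschitz, the exponential martingale inequality and Gronwall's lemma give
\begin{equation}\label{eq:std}
 \E\exp\big(c\max_n|X_n|^2\big)\le C,\qquad \E|X_n-X_n^0|^2\le C2^{-J}.
\end{equation}
The exponential bound also holds for $X^0$, and for $z$ at each $t$.

For regular $t=(n,j,l)$, put $\delta=h2^{-j}$. The variables of step $n$ that come
after $t$ have total variance $\delta$ or $2\delta$ in each component. So, given
the variables up to and including $t$,
\[
 X_{n+1}=z+\sqrt\delta\,w,
\]
where $w$ has a uniformly nondegenerate Gaussian density
$\gamma_t(x,\xi_t,\cdot)$ with mean $\xi_t\sigma_n(x)e_l$. For every
$\setv\subseteq\{1,\dots,k\}$ and every $r$, the function
$\kappa=\partial_\xi\partial_x^\setv\gamma_t(x,\xi,\cdot)$ satisfies
\begin{equation}\label{eq:gamma}
 \int\kappa\rd w=0,\qquad
 |\partial_w^\alpha\kappa(w)|\le C_r\,e^{C_r|\xi|-r|w|}\quad\text{for }|\alpha|\le r .
\end{equation}

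Let $\Omega_\Lambda\coloneqq[-\Lambda,\Lambda]^{2k}\times\R^2$ for $\Lambda\ge1$.
Applying \eqref{eq:V} to each component of $x$ gives
\begin{equation}\label{eq:Vx}
 \|F\|_{V(\Omega_\Lambda)}\le(3\Lambda)^k\max_\setv\sup_x
 \|\partial_x^\setv F(x,\cdot)\|_{V([-\Lambda,\Lambda]^k\times\R^2)} .
\end{equation}

\begin{theorem}\label{thm:path}
Each path $X^i$ has the law of \eqref{eq:euler}, and every square-integrable
functional $f$ satisfies
\begin{equation}\label{eq:MC}
 e_N(f)^2\le\Gamma_N\Var(f)/N .
\end{equation}
Suppose further that for each regular $t$, the conditional expectation of $f$
given the variables up to and including $t$ equals $F_t(\pi_t,\xi_t)$, where
$F_t$ is continuously differentiable in $\xi$ and
\begin{equation}\label{eq:hyp}
 \|\partial_\xi F_t(\cdot,\xi)\|_{V(\Omega_\Lambda)}\le\alpha_t\,\Lambda^qe^{q|\xi|}
 \qquad\text{for all }\Lambda\ge1,\ \xi\in\R .
\end{equation}
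Then
\begin{equation}\label{eq:path}
 e_N(f)^2\le C_{q,\eps}\,N^{-2+\eps}\sum_{t\ \mathrm{regular}}\alpha_t^2
 +\frac2N\,\E|f-f^0|^2 .
\end{equation}
\end{theorem}

\begin{proof}
Given the earlier variables of all paths, $\xi_t^i$ is standard normal. So the
variables of a single path are independent and standard normal.

Write $f-\E f=\sum_td_t$ as a sum of martingale differences, and let $d_t^i$ be
the value of $d_t$ on path $i$. The sums $\sum_id_t^i$ are martingale differences
for the joint filtration. Hence
\[
 N^2e_N(f)^2=\sum_t\E\Big(\sum_id_t^i\Big)^2 .
\]
By Theorem~\ref{thm:one}(i), term $t$ is at most $\Gamma_NN\,\E d_t^2$. This
proves \eqref{eq:MC}.

If $t$ is not regular, then $f^0$ does not depend on $\xi_t$, so $d_t$ is also
the martingale difference of $f-f^0$. These terms therefore sum to at most
$2N\,\E|f-f^0|^2$.

If $t$ is regular, apply Theorem~\ref{thm:one}(ii) conditionally on the past, on
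$\Omega_\Lambda$ with $\Lambda=1+\max_i(|x^i|+|z^i|)$. By \eqref{eq:std},
$\E\Lambda^{2q}\le CL^q$. So term $t$ is at most $CN^\eps\alpha_t^2$.
\end{proof}

\section{The energy estimate for the Euler scheme}\label{sec:energy}

Fix a step $n$, and drop it from the notation. The transition operator is
\[
 Pf(x)=\int_{\R^k}f(x+\sqrt h\,w)\,\phi(x,w)\rd w,
\]
where $\phi(x,\cdot)$ is the Gaussian density with mean $\sqrt h\,\mu(x)$ and
covariance $\Sigma(x)=\sigma(x)\sigma(x)^{\sf T}$. We treat two cases together.
In both of them $Z_j=\partial_j$ for $j\ge2$, and
$Z^\setv=\prod_{j\in\setv}Z_j$.

\medskip\noindent\textbf{Case A (average).} Functions depend on
$(x,y)\in\R^{k+1}$. During step $n$ we use the coordinates $(x,a)$ with
$a=y-\tau_ne^{x_1}$. This change of variables preserves Lebesgue measure, and all
integral operators act on $x$ at fixed $a$. Let
$Z_1=\partial_1-\tau_ne^{x_1}\partial_a$, which is the derivative in $x_1$ at
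fixed $y$. Let $D$ be the whole space, and put $\varrho=\psi=1$.

\medskip\noindent\textbf{Case B (barrier).} Functions depend on $x\in\R^k$. Let
\[
 D=\{x_1<0\},\quad Z_1=\tanh(x_1)\,\partial_1,\quad
 \varrho=|x_1|+\rho_0\sqrt h,\quad \psi=\varrho^{-\beta}.
\]
Here $\beta\in(0,1)$ is fixed, and the constant $\rho_0\ge1$ is chosen in the
proof of Lemma~\ref{lem:basic}.
\medskip

In this section $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ refer to $L^2$ with
the weight function $\psi$. With $\nabla_wf(x)=f(x+\sqrt h\,w)-f(x)$, define
\[
 \calE(f)=\sup_{|w|\le1}\|\nabla_wf\|^2,\qquad
 \calF(f)=h\|f\|^2+h\|f/\varrho\|^2,\qquad \calD=\calE+\calF .
\]
A shift by $\sqrt h\,w$ changes $\varrho$ and $\psi$ by a factor of at most
$1+|w|$. Consequently
\begin{equation}\label{eq:slow}
 |\nabla_w\psi|\le(1+|w|)^3\,\psi\,\sqrt h/\varrho,\qquad
 \|\nabla_wf\|\le C(1+|w|)^2\,\calE(f)^{1/2}.
\end{equation}
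The second bound follows by cutting $w$ into steps of length at most $1$.

\subsection{One step dissipates the energy}

We consider operators
\[
 Rf(x)=\int f(x+\sqrt\delta\,w)\,\kappa(x,w)\rd w,\qquad 0<\delta\le h .
\]
Let $[\kappa]_r$ be the supremum of $e^{r|w|}|\partial^\alpha_{x,w}\kappa|$ over
$x$, $w$ and $|\alpha|\le r$. Write $\kappa=O(\eta)$ if $[\kappa]_r\le C_r\eta$ for
every $r$. Suppose that $\kappa=O(1)$.
\begin{itemize}
\item $R$ is \emph{centred} if $\int\kappa\rd w$ and its derivatives in $x$ are
$O(\sqrt h)$.
\item $R$ is \emph{of second order} if $\delta=h$, the same quantities are
$O(h)$, and $\kappa(x,w)-\kappa(x,-w)=O(\sqrt h)$.
\end{itemize}
Each estimate below uses only finitely many of these bounds. Note that
$\phi=O(1)$ and $\phi(x,w)-\phi(x,-w)=O(\sqrt h)$.

\begin{lemma}\label{lem:basic}
\begin{itemize}
\item[(i)] If $R$ is centred or $R=P-I$, then $\|Rf\|^2\le C\calD(f)$.
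\item[(ii)] If $R$ is of second order, then
$|\langle Rf,\tilde f\rangle|\le C\calD(f)^{1/2}\calD(\tilde f)^{1/2}$.
\item[(iii)] If $f$ vanishes outside $D$, then
$\|\one_DPf\|^2\le(1+Ch)\|f\|^2-c\,\calD(f)$.
\end{itemize}
\end{lemma}

\begin{proof}
For (i), write
$Rf=\int\nabla_{w\sqrt{\delta/h}}f\;\kappa\rd w+f\int\kappa\rd w$ and use
\eqref{eq:slow}. For $P-I$ the second term is absent.

For (ii), split $\kappa=\kappa^{\rm e}+\kappa^{\rm o}$ into its even and odd parts
in $w$. The substitution $(x,w)\mapsto(x+\sqrt h\,w,-w)$ gives
\begin{equation}\label{eq:sym}
 \iint\nabla_wF\cdot G\kappa
 =-\frac12\iint\nabla_wF\cdot\nabla_w(G\kappa^{\rm e})
 +\iint\nabla_wF\cdot G\kappa^{\rm o}.
\end{equation}
Take $F=f$ and $G=\psi\tilde f$. By \eqref{eq:slow},
\begin{equation}\label{eq:pt}
 |\nabla_w(G\kappa^{\rm e})|+|G\kappa^{\rm o}|
 \le Ce^{-|w|}\psi\,\big(|\nabla_w\tilde f|+\sqrt h\,(1+1/\varrho)\,|\tilde f|\big).
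\end{equation}
The Cauchy--Schwarz inequality now gives (ii), since the remaining term
$\langle f\int\kappa\rd w,\tilde f\rangle$ is at most $Ch\|f\|\|\tilde f\|$.

For (iii), write $(Pf)^2=P(f^2)-\mathcal V$, where
\[
 \mathcal V(x)=\frac12\iint\big|f(x+\sqrt h\,w)-f(x+\sqrt h\,w')\big|^2
 \phi(x,w)\phi(x,w')\rd w\rd w' .
\]
Use \eqref{eq:sym} and \eqref{eq:pt} with $F=f^2$, $\tilde f=1$ and
$\kappa=\phi$. Since
$|\nabla_w(f^2)|\le|\nabla_wf|\,(|f|+|f(\cdot+\sqrt h\,w)|)$, we obtain
\[
 \int\psi\,P(f^2)\le\|f\|^2+C\,\calE(f)^{1/2}\calF(f)^{1/2}.
\]
Since $\phi\ge c$ for $|w|\le2$, we have
$\int\psi\mathcal V\ge c\int_{|w|\le2}\|\nabla_wf\|^2\rd w$. The last integral is
at least $c\,\calE(f)$. Indeed,
$\|\nabla_wf\|\le\|\nabla_{w'}f\|+C\|\nabla_{w-w'}f\|$ for $|w|,|w'|\le1$, and we
can average over $w'$. Therefore
\begin{equation}\label{eq:jensen}
 \|Pf\|^2\le\|f\|^2-c\,\calE(f)+C\calF(f).
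\end{equation}
This proves (iii) in Case A, where $\calF(f)=2h\|f\|^2$.

In Case B we must also absorb the term $h\|f/\varrho\|^2$. For $x\in D$ and
$s=\sqrt h\,w_1/\varrho(x)$,
\[
 \frac{(\one_D\varrho^\beta)(x+\sqrt h\,w)}{\varrho(x)^\beta}
 \le(1-s)_+^\beta\le1-\beta s-\frac{\beta(1-\beta)}2s^2+C|s|^3 .
\]
Integrating against $\phi$ bounds $\varrho^{-\beta}P(\one_D\varrho^\beta)$ on $D$ by
\[
 1+\frac{Ch}\varrho-\frac{ch}{\varrho^2}+\frac{Ch^{3/2}}{\varrho^3},
\]
with constants independent of $\rho_0$. Since $\sqrt h/\varrho\le1/\rho_0$, we can
fix $\rho_0$ so that this is at most $1+Ch-ch/\varrho^2$, with new constants. By
the Cauchy--Schwarz inequality, $(Pf)^2\le P(\one_D\varrho^\beta)\,P(\psi f^2)$.
Hence
\[
 \|\one_DPf\|^2\le\int_D(1+Ch-ch\varrho^{-2})\,P(\psi f^2).
\]
The adjoint of $P$ for Lebesgue measure is
$P^*G(x)=\int G(x-\sqrt h\,w)\,\phi(x-\sqrt h\,w,w)\rd w$. Taylor expansion in the
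first argument of $\phi$, with $\int w\phi\rd w=\sqrt h\,\mu$, gives
$P^*1\le1+Ch$. Keeping only $|w|\le1$ with $w_1>0$ gives
$P^*(\one_D\varrho^{-2})\ge c\varrho^{-2}$ on $D$. Thus
\begin{equation}\label{eq:schur}
 \|\one_DPf\|^2\le(1+Ch)\|f\|^2-ch\|f/\varrho\|^2 .
\end{equation}
A convex combination of \eqref{eq:jensen} and \eqref{eq:schur}, with a small
weight on \eqref{eq:jensen}, proves (iii).
\end{proof}

\subsection{Mixed derivatives satisfy a triangular system}

\begin{lemma}\label{lem:comm}
Let $\setv\subseteq\{1,\dots,k\}$.
\begin{itemize}
\item[(i)] If $R$ is centred, then
$Z^\setv R=\sum_{\setw\subseteq\setv}R_\setw Z^\setw$ with centred $R_\setw$.
\item[(ii)] We have
$Z^\setv P=\widetilde PZ^\setv+\sum_{\setw\subsetneq\setv}R_\setw Z^\setw$. The
$R_\setw$ are of second order, and $\widetilde P$ satisfies the bounds for $P$ in
Lemma~\ref{lem:basic}(i) and (iii).
\end{itemize}
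\end{lemma}

\begin{proof}
For $j\ge2$, the commutator $Z_jR-RZ_j$ has kernel $\partial_{x_j}\kappa$. For a
smooth function $\lambda(x_1)$, integration by parts in $w_1$ shows that the
commutator of $\lambda\partial_1$ with $R$ has kernel
\begin{equation}\label{eq:comm}
 \lambda\,\partial_{x_1}\kappa+\partial_{w_1}\bigg(
 \frac{\lambda(x_1+\sqrt\delta\,w_1)-\lambda(x_1)}{\sqrt\delta}\,\kappa\bigg).
\end{equation}
In Case B take $\lambda=\tanh$, so that $Z_1R=RZ_1+R'$, where $R'$ has kernel
\eqref{eq:comm}.

In Case A we have $Z_1=e^{x_1}(\lambda\partial_1-\tau_n\partial_a)$ with
$\lambda=e^{-x_1}$, and $\partial_a$ commutes with $R$. Hence
$Z_1R=R^\flat Z_1+R'$. Here $R^\flat=e^{x_1}Re^{-x_1}$ has kernel
$e^{-\sqrt\delta\,w_1}\kappa$, and the kernel of $R'$ is $e^{x_1}$ times
\eqref{eq:comm}.

In both cases the kernel of $R'$ is $O(1)$. Its integral in $w$ is
$\partial_{x_1}\int\kappa\rd w$ times $\tanh x_1$ or $1$. Its odd part is
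$O(\sqrt h)$ if that of $\kappa$ is, because $\partial_{w_1}(w_1\kappa^{\rm e})$
is even. Also $e^{-\sqrt\delta\,w_1}\kappa-\kappa=O(\sqrt h)$. Applying $Z_1$
first, and then the other derivatives, proves (i).

The same calculation proves (ii) with $\widetilde P=P$, except in Case A with
$1\in\setv$, where $\widetilde P=P^\flat$. Completing the square gives
\[
 P^\flat=e^{h(\Sigma_{11}/2-\mu_1)}P',
\]
where $P'$ is the Euler operator with drift $\mu-\Sigma e_1$. Since $P'$ satisfies
the standing assumption, $P^\flat$ satisfies the stated bounds. The formula also
shows that the $x$-derivatives of the kernel of $P^\flat$ have integral $O(h)$, as
required for second order.
\end{proof}

We now restore the index $n$. In Case A the form $\calD_n$ depends on $n$ through
the coordinate $a$, but the function $Z^\setv f$ and its norm do not.

\begin{theorem}\label{thm:energy}
Let $u_m$ vanish outside $D$, and put $u_n=\one_DP_nu_{n+1}$ for $n<m$. Then
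\[
 \sum_{n<m}\calD_n(u_{n+1})\le C\|u_m\|^2,\qquad
 \sum_{n<m}\sum_\setv\calD_n(Z^\setv u_{n+1})\le C\sum_\setv\|Z^\setv u_m\|^2 .
\]
\end{theorem}

\begin{proof}
Let $f$ vanish outside $D$. Multiplication by $\one_D$ commutes with each $Z_j$,
because $\tanh0=0$. By Lemma~\ref{lem:comm}(ii),
\[
 Z^\setv\one_DPf=\one_D\big(\widetilde PZ^\setv f+\varphi\big),\qquad
 \varphi=\sum_{\setw\subsetneq\setv}R_\setw Z^\setw f .
\]
Since $Z^\setv f$ vanishes outside $D$, the squared norm of this function is
\[
 \|\one_D\widetilde PZ^\setv f\|^2+2\langle Z^\setv f,\varphi\rangle
 +2\langle\one_D(\widetilde P-I)Z^\setv f,\varphi\rangle+\|\one_D\varphi\|^2 .
\]
Lemma~\ref{lem:basic} and Young's inequality give
\[
 \|Z^\setv\one_DPf\|^2\le(1+Ch)\|Z^\setv f\|^2-c\,\calD(Z^\setv f)
 +C\sum_{\setw\subsetneq\setv}\calD(Z^\setw f).
\]
Multiply by the product weight $\gamma^{|\setv|}$, with $0<\gamma\le1$, and sum
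over $\setv$. The last terms add up to at most
$C2^k\gamma\sum_\setw\gamma^{|\setw|}\calD(Z^\setw f)$, so they are absorbed if
$\gamma$ is a small enough constant. With
$Q(f)=\sum_\setv\gamma^{|\setv|}\|Z^\setv f\|^2$, we obtain
\[
 Q(u_n)+\frac c2\sum_\setv\gamma^{|\setv|}\calD_n(Z^\setv u_{n+1})
 \le(1+Ch)\,Q(u_{n+1}).
\]
Hence $Q(u_n)\le e^{CT}Q(u_m)$, and summing over $n$ proves the second claim. The
first follows in the same way from $\setv=\emptyset$ alone.
\end{proof}

\section{Analysis of the rule for option pricing}\label{sec:option}

We use repeatedly that $e_N$ is a seminorm. In particular, by \eqref{eq:MC},
changing $f$ by $O(N^{-1/2})$ in $L^2$ changes $e_N(f)$ by $O(1/N)$.

\subsection{The error for European and Asian options is uniform in $m$}

Write $S=(X_m,A)\in\R^{k+1}$.

\begin{lemma}\label{lem:smooth}
If $1/2<\theta\le1$ and $g\in\calH^\theta(\R^{k+1})$, then
$e_N(g(S))\le CN^{-1+\eps}\|g\|_\theta$.
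\end{lemma}

\begin{proof}
Let $Y_n=\frac1m\sum_{i=1}^ne^{X_{i,1}}+\tau_ne^{X_{n,1}}$. Then $Y_m=A$ and
\[
 Y_{n+1}-\tau_ne^{X_{n+1,1}}=Y_n-\tau_ne^{X_{n,1}}=a .
\]
So the conditional expectation of $g(S)$ at date $n$ is $u_n(X_n,Y_n)$, where
$u_m=g$ and $u_n=P_nu_{n+1}$ as in Case A. Norms $\|\cdot\|_\theta$ are taken in
the coordinates $(x,y)$.

Fix a large $r$. For each $n$, choose any operator $R_n$, acting as in step $n$,
whose kernel satisfies $\int\kappa\rd w=0$ and $[\kappa]_r\le1$. We claim that
\begin{equation}\label{eq:square}
 \sum_{n<m}\|R_nu_{n+1}\|_\theta^2\le C\|g\|_\theta^2
 \qquad\text{for }0\le\theta\le1 .
\end{equation}
For $\theta=0$ this follows from Lemma~\ref{lem:basic}(i) and
Theorem~\ref{thm:energy}. For $\theta=1$ use also Lemma~\ref{lem:comm}(i), and
apply Theorem~\ref{thm:energy} to both $g$ and $\partial_yg$. This is allowed
because $\partial_y=\partial_a$ commutes with all the operators involved.

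The map $g\mapsto(R_nu_{n+1})_n$ is linear. After a Fourier transform it acts
between weighted $L^2$ spaces, and the weights for $\theta$ are geometric means
of those for $0$ and $1$. By the Stein--Weiss theorem
\cite[Theorem~5.4.1]{BL76}, its norm for $\theta$ is at most the larger of the
two endpoint norms. This proves \eqref{eq:square}. As the $R_n$ were arbitrary,
the numbers $\alpha_n=\sup_{R_n}\|R_nu_{n+1}\|_\theta$ satisfy
$\sum_n\alpha_n^2\le C\|g\|_\theta^2$.

For regular $t$ in step $n$, in the coordinates $(z,a)$,
\[
 F_t=\int u_{n+1}(z+\sqrt\delta\,w,a)\,\gamma_t(x,\xi,w)\rd w .
\]
By \eqref{eq:gamma}, for fixed $x$ and $\xi$ the function
$\partial_\xi\partial_x^\setv F_t$ of $(z,y)$ has $\calH^\theta$ norm at most
$Ce^{C|\xi|}\alpha_n$. Lemma~\ref{lem:embed} and \eqref{eq:Vx} give
\eqref{eq:hyp} with $\alpha_t=C\alpha_n$. Hence
$\sum_t\alpha_t^2\le CJ\|g\|_\theta^2$.

Finally, \eqref{eq:std} and the Cauchy--Schwarz inequality give
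$\E|S-S^0|\le C2^{-J/2}$. With the H\"older exponent $\alpha$ of
Lemma~\ref{lem:embed},
\[
 \E|g(S)-g(S^0)|^2\le C2^{-\alpha J}\|g\|_\theta^2\le C\|g\|_\theta^2/N,
\]
because $J=L^2$. The claim follows from \eqref{eq:path}.
\end{proof}

To pass to jumps, we need to know that $S$ does not concentrate near them.

\begin{lemma}\label{lem:anti}
For every component $S_j$, every $\zeta\in\R$ and every $\eta>0$,
\[
 \Prob(|S_j-\zeta|\le\eta)\le C\eta^{1/6}.
\]
\end{lemma}

\begin{proof}
Put $s=\eta^{1/2}$. We may assume that $s\le\min(1,T/2)$.

Suppose first that $h\ge s$, and condition on the path up to date $m-1$. The
density of $X_{m,j}$ is then at most $Ch^{-1/2}$, and that of $A$ is at most
$Ch^{-3/2}e^{-X_{m-1,1}}$. By \eqref{eq:std}, the probability is at most
$C\eta s^{-3/2}=C\eta^{1/4}$.

If $h<s$, choose $n_0$ with $s\le T-n_0h\le2s$. Condition on the path up to date
$n_0$, and let $x=X_{n_0}$. Then
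\begin{align*}
 X_{m,j}-x_j&=\sum_{n\ge n_0}\big(\sigma_n(x)\Delta B_n\big)_j+\mathrm{rem},\\
 e^{-x_1}(A-Y_{n_0})
 &=\sum_{n\ge n_0}\tau_n\big(e^{X_{n+1,1}-x_1}-e^{X_{n,1}-x_1}\big)\\
 &=\sum_{n\ge n_0}\tau_n\big(\sigma_n(x)\Delta B_n\big)_1+\mathrm{rem}.
\end{align*}
The main terms are Gaussian, with standard deviation $v$ of order $s^{1/2}$ and
$s^{3/2}$ respectively. Each remainder has two parts, both carrying the factor
$\tau_n\le Cs$ in the second case. One is a martingale whose coefficients are
$O(\sqrt s)$ in $L^2$. The other is a sum of $O(s/h)$ terms that are $O(h)$ in
$L^2$. So the remainder has $L^2$ norm at most $Cv\sqrt s$ in both cases.

By Chebyshev's inequality, $|\mathrm{rem}|>vs^{1/3}$ has probability at most
$Cs^{1/3}$. The conditional probability in question is therefore at most
$C(1+e^{-x_1})\,\eta s^{-3/2}+Cs^{1/3}$. Taking expectations completes the proof.
\end{proof}

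We say that $g:\R^{k+1}\to\R$ has \emph{moderate variation} if, for every
$\Lambda\ge1$, there is a signed measure $\nu_\Lambda$ of total variation at most
$Ce^{C\Lambda}$ such that
\begin{equation}\label{eq:mod}
 g(s)=\int\one\{s\le\zeta\}\,\nu_\Lambda(\mathrm d\zeta)
 \qquad\text{for }s\in[-\Lambda,\Lambda]^{k+1}.
\end{equation}
Inequalities between vectors are componentwise. The class is closed under sums
and products. It contains $\one\{s_j\le\zeta\}$, $(e^{s_j}-K)_+$ and
$\max(e^{s_i},e^{s_j})$. So it includes digital options, calls, puts, and Asian
options with fixed or floating strike.

\begin{theorem}\label{thm:asian}
For every $\eps>0$ and every $g$ of moderate variation, there is a constant $C$
such that, for all $m\ge1$ and $N\ge2$,
\[
 \sup_{\zeta\in\R^{k+1}}e_N\big(\one\{S\le\zeta\}\big)\le CN^{-1+\eps},
 \qquad e_N\big(g(X_m,\ln A)\big)\le CN^{-1+\eps}.
\]
\end{theorem}

\begin{proof}
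Let $\eps<1/2$, and put $\Lambda=N^\eps$ and $\eta=N^{-6}$. By \eqref{eq:std},
$S$ lies outside $[-\Lambda,\Lambda]^{k+1}$ with probability at most $C/N$. We
may therefore assume that $\zeta$ lies in this cube.

Let $\chi_j$ be the trapezoidal function that equals $1$ on $[-\Lambda,\zeta_j]$
and vanishes outside $[-\Lambda-1,\zeta_j+\eta]$. Put
$\chi(s)=\prod_j\chi_j(s_j)$. Lemma~\ref{lem:anti} gives
\[
 \E\big|\one\{S\le\zeta\}-\chi(S)\big|^2\le C/N .
\]
We have $\|\chi_j\|_{L^2}^2\le C\Lambda$ and
$|\widehat\chi_j(\omega)|\le C\min(|\omega|^{-1},\eta^{-1}\omega^{-2})$. With
$\theta=1/2+\eps$, this gives $\|\chi_j\|_\theta^2\le C\Lambda\eta^{-2\eps}$, and
hence $\|\chi\|_\theta\le CN^{7(k+1)\eps}$. Since $\eps$ is arbitrary,
Lemma~\ref{lem:smooth} proves the first bound.

For the second, take $\Lambda=C_1\sqrt L$, and let $g_\Lambda$ be the right-hand
side of \eqref{eq:mod} on all of $\R^{k+1}$. The difference $g-g_\Lambda$ vanishes
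on the cube and is at most $Ce^{C|s|}$ outside it. Also
$|\ln A|\le\max_n|X_n|$. By \eqref{eq:std}, replacing $g$ by $g_\Lambda$ changes
the payoff by $O(N^{-1/2})$ in $L^2$ if $C_1$ is large. Minkowski's inequality and
the first bound give
$e_N(g_\Lambda(X_m,\ln A))\le Ce^{C\sqrt L}N^{-1+\eps}$.
\end{proof}

\subsection{Barrier and lookback options lose at most a factor $m^\eps$}

Here the value function has a jump at every date. The weight $\psi$ lets us show
that these jumps are small enough to be summed. We translate the barrier to
$x_1=0$, which does not affect the constants of Section~\ref{sec:energy}. Write
$V_\Lambda$ for $V([-\Lambda,\Lambda]\times\R^{k-1})$.

\begin{lemma}\label{lem:barrier}
Let $g\in\calH^1(\R^k)$, and put $u_m=\one_Dg$ and $u_n=\one_DP_nu_{n+1}$ as in
Case B. There are numbers $\alpha_1,\dots,\alpha_m$ such that, for all
$\Lambda\ge1$ and $w\in\R^k$,
\[
 \|\nabla_wu_n\|_{V_\Lambda}\le\alpha_n\,\Lambda\,(1+|w|)^2,\qquad
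 \sum_{n=1}^m\alpha_n^2\le Cm^{(1-\beta)/2}\|g\|_1^2 .
\]
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:embed} we can take $\alpha_m=C\|g\|_1$. Let $|\cdot|_*$ be the
$\calH^1$ norm in the variables $x'=(x_2,\dots,x_k)$, or the absolute value if
$k=1$. Put
\[
 E_n^2=\sum_\setv\calD(Z^\setv u_{n+1}),\qquad \Theta=h^{-(1-\beta)/4}.
\]
We have $\psi\le|x_1|^{-\beta}$, $\psi\tanh^2x_1\le1$ and
$\sup_{x_1}|g(x_1,\cdot)|_*\le C\|g\|_1$. Hence
$\sum_\setv\|Z^\setv u_m\|^2\le C\|g\|_1^2$, and Theorem~\ref{thm:energy} gives
$\sum_nE_n^2\le C\|g\|_1^2$. It suffices to show that we can take
$\alpha_n=C\Theta E_n$ for $n<m$.

Let $\tilde u=P_nu_{n+1}$, which is smooth, and let
$\varphi=\sqrt h\,\partial_j\tilde u$ for some $j$. The operator
$\sqrt h\,\partial_jP_n$ has kernel
$\sqrt h\,\partial_{x_j}\phi-\partial_{w_j}\phi$, so it is centred. So is
$h\,\partial_1\partial_jP_n$. Lemmas~\ref{lem:basic}(i) and~\ref{lem:comm}(i) give
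\[
 \int_\R\Big(|\varphi|_*^2+\big(|\tanh x_1|+\sqrt h\big)^2|\partial_1\varphi|_*^2\Big)
 \,\psi\rd x_1\le CE_n^2 .
\]
Moreover,
\[
 \int_{-\Lambda}^\Lambda\big(|\tanh x_1|+\sqrt h\big)^{-2}\psi^{-1}\rd x_1
 \le C\Lambda^2\Theta^2 .
\]
By the Cauchy--Schwarz inequality, both
$\int_{-\Lambda}^\Lambda|\partial_1\varphi|_*\rd x_1$ and
$\int_{-1}^1|\varphi|_*\rd x_1$ are at most $C\Lambda\Theta E_n$. The same bound
then holds for $\sup_{|x_1|\le\Lambda}|\varphi|_*$. Now \eqref{eq:V} and
Lemma~\ref{lem:embed} give
\begin{equation}\label{eq:grad}
 \sqrt h\,\|\partial_j\tilde u\|_{V_\Lambda}\le C\Lambda\Theta E_n .
\end{equation}

Next we bound the jump $u^\circ(x')=\tilde u(0,x')$. Differentiating under the
integral sign and using the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:trace}
 |u^\circ|_*^2\le C\int_\R e^{-|w_1|}\,\big|u_{n+1}(\sqrt h\,w_1,\cdot)\big|_*^2\rd w_1
 \le C\Theta^2E_n^2 .
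\end{equation}
The last step holds because the term $h\|f/\varrho\|^2$ in $\calD(f)$ equals
\[
 \Theta^{-2}\int_\R(|w_1|+\rho_0)^{-2-\beta}\,
 \|f(\sqrt h\,w_1,\cdot)\|_{L^2}^2\rd w_1 .
\]

Finally, write $u_n=u^*+\one_Du^\circ$, where $u^*=\one_D(\tilde u-u^\circ)$. The
function $u^*$ is continuous, and
$\partial_ju^*=\one_D(\partial_j\tilde u-\partial_ju^\circ)$. This derivative has
$V_\Lambda$ norm at most $4\|\partial_j\tilde u\|_{V_\Lambda}$. Integrating along
the segment from $x$ to $x+\sqrt h\,w$ and using \eqref{eq:grad},
\[
 \|\nabla_wu^*\|_{V_\Lambda}\le C|w|\,(\Lambda+|w|)\,\Theta E_n .
\]
By \eqref{eq:trace} and Lemma~\ref{lem:embed}, the $V(\R^k)$ norm of
$\one_Du^\circ$ is at most $C\Theta E_n$, and the same holds for its translates.
\end{proof}

\begin{theorem}\label{thm:barrier}
Let $g:\R^k\to\R$ be continuous, with weak derivatives satisfying
$|\partial^\setv g(x)|\le Ce^{C|x|}$ for all $\setv\subseteq\{1,\dots,k\}$. Let
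$K>0$. For every $\eps>0$ there is a constant $C$ such that, for all $m\ge1$,
$N\ge2$ and $b\in\R$,
\[
 e_N\big(g(X_m)\one\{M<b\}\big)\le Cm^\eps N^{-1+\eps},\qquad
 e_N\big((e^M-K)_+\big)\le Cm^\eps N^{-1+\eps}.
\]
\end{theorem}

\begin{proof}
Let $f=g(X_m)\one\{M<b\}$. By \eqref{eq:MC} we may assume that
$m^\eps\le\sqrt N$. Put $\Lambda_0=C_1\sqrt L$ with $C_1$ large. Multiply $g$ by a
smooth cutoff that equals $1$ on $[-\Lambda_0,\Lambda_0]^k$, and replace $b$ by the
nearest point of $[-\Lambda_0,\Lambda_0]$. By \eqref{eq:std} this changes $f$ by
$O(N^{-1/2})$ in $L^2$. We now have $\|g\|_1\le Ce^{C\sqrt L}$.

Let $u_n$ be as in Lemma~\ref{lem:barrier}, with the barrier translated back to
$b$. For regular $t$ in step $n$,
\[
 F_t=\one\{M_n<b\}\int u_{n+1}(z+\sqrt\delta\,w)\,\gamma_t(x,\xi,w)\rd w .
\]
The kernels in \eqref{eq:gamma} have integral zero. So in
$\partial_\xi\partial_x^\setv F_t$ we may replace $u_{n+1}(z+\sqrt\delta\,w)$ by
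$\nabla_{w'}u_{n+1}(z)$, where $w'=\sqrt{\delta/h}\,w$. Lemma~\ref{lem:barrier} and
\eqref{eq:Vx} give \eqref{eq:hyp} with $\alpha_t=C(1+|b|)\,\alpha_{n+1}$. Choose
$\beta$ with $1-\beta\le4\eps$. Then
\[
 \sum_t\alpha_t^2\le CJe^{C\sqrt L}m^{2\eps}.
\]

It remains to bound $\E|f-f^0|^2$. If the barrier indicators of $X$ and $X^0$
differ, then for any $\eta>0$ there is an $n\ge1$ with $|X_{n,1}-b|\le\eta$ or
$|X_n-X_n^0|>\eta$. The density of $X_{n,1}$ is at most $Ch^{-1/2}$. Taking
$\eta=2^{-J/3}$ and using \eqref{eq:std}, this event has probability at most
\[
 Cm\big(\eta\sqrt m+2^{-J}\eta^{-2}\big)\le Cm^{3/2}2^{-J/3}.
\]
Since $m\le N^{1/(2\eps)}$ and $J=L^2$, this is smaller than any fixed power of
$1/N$, up to a constant. The same is true of $\E|g(X_m)-g(X_m^0)|^2$, by
Lemma~\ref{lem:embed}. So $\E|f-f^0|^2\le C/N$, and \eqref{eq:path} proves the
first bound.

For the lookback option, write
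\[
 (e^M-K)_+=\int_{\ln K}^\infty e^b\,\big(1-\one\{M<b\}\big)\rd b .
\]
The part with $b>\Lambda_0$ is $O(N^{-1/2})$ in $L^2$. For the rest, use
Minkowski's inequality and the first bound with $g=1$.
\end{proof}

\begin{remark}
The exponent $1$ cannot be improved by any equal-weight rule. Choose $\zeta$ so
that $\Prob(X_{m,1}\le\zeta)$ is an odd multiple of $1/(2N)$. An average of $N$
values of the digital payoff is a multiple of $1/N$, so its error is at least
$1/(2N)$.
\end{remark}

\begin{remark}
Baskets are included by a change of coordinates. For positive weights $w_j$, the
map $x\mapsto(\ln\sum_jw_je^{x_j},\,x_2-x_1,\dots,x_k-x_1)$ and its inverse have
bounded derivatives of all positive orders. By It\^o's formula, a diffusion
satisfying the standing assumption still satisfies it in the new coordinates.
Both theorems then apply to the Euler scheme in those coordinates, with the
basket as the asset.
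\end{remark}

\begin{remark}
Uniformity in $m$ also lowers the cost of pricing in continuous time. Let the
coefficients be independent of time. For bounded measurable $g$, Bally \& Talay
\cite{BT96} showed that $\E g(X_m)$ differs from the corresponding expectation
for the diffusion by $C_g/m+O(m^{-2})$. One Richardson extrapolation and
Theorem~\ref{thm:asian} therefore give RMS error $\eta$ for European puts and
digitals at cost $O(\eta^{-3/2-\eps})$. The benchmark for multilevel Monte Carlo
\cite{Gil08} is $\eta^{-2}$.
\end{remark}

The results are asymptotic, and we make no claim about efficiency at practical
values of $N$. The constants and the power of $\log N$ in the cost grow with the
number $k$ of factors, whereas \cite{ODY26} also obtains bounds independent of
$k$ under a summability condition. We have not treated degenerate models such as
Heston's, and we do not know whether the factor $m^\eps$ in
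Theorem~\ref{thm:barrier} is needed.

\end{document}
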